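\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ev}[1]{\langle #1\rangle_x}

\title{Wall-crossing for tropical Jucys covers by factorisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

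\begin{abstract}
Hahn and Lewa\'nski decomposed monotone and strictly monotone double Hurwitz numbers into $\lambda$-invariants, and showed that these are piecewise polynomial and obey a cubic wall-crossing formula. We give a short, self-contained proof of both results in every genus. It rests on factorising one element in an algebra of words, and it needs no Ehrhart theory, no Gauss--Manin connection and no inclusion--exclusion over cuts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Double Hurwitz numbers enumerate covers of the Riemann sphere with two prescribed ramification profiles, all further branch points being simple. Goulden, Jackson and Vakil \cite{GJV} discovered that they depend piecewise polynomially on the two profiles. It is then natural to ask how the polynomial jumps between neighbouring chambers. Shadrin, Shapiro and Vainshtein \cite{SSV} answered this in genus $0$. In higher genus there are two different answers. Cavalieri, Johnson and Markwig \cite{CJM} used tropical covers to write the jump as a sum of products of three Hurwitz numbers, while Johnson \cite{J} used the infinite wedge to find a quadratic formula for generating series.

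\subsection{(Strictly) monotone double Hurwitz numbers}
Encoding the simple branch points by transpositions and imposing an order condition on them leads to the monotone Hurwitz numbers of \cite{GGN1} and to their strictly monotone variant. Piecewise polynomiality for these was established in \cite{GGN2,HKL}. Hahn and Lewa\'nski expressed both as counts of tropical covers \cite{HL1}. In \cite{HL2} they sorted the covers according to the types of their vertices, called the resulting summands \emph{$\lambda$-invariants}, and proved piecewise polynomiality and a cubic wall-crossing formula for each of them.

Their proof is built on \cite{CJM}. Edge weights are viewed as lattice points in the chambers of a family of hyperplane arrangements, and polynomiality follows from Ehrhart theory once the discriminant of the family is known. The wall-crossing requires the Gauss--Manin connection of the family, which is computed by means of a poset of cuts \cite[Sections 5--7]{CJM}, and then an inclusion--exclusion which reduces to thin cuts \cite[Section 8]{CJM}. These methods also underlie the recent cubic formulae for weighted and leaky Hurwitz numbers \cite{HOW,HK}; see \cite{CH} for the spin setting. The Fock space arguments of \cite{J,SSZ,HKL,AKL} give formulae of the quadratic kind instead. An approach of Ardila through generalised Dahmen--Micchelli spaces is mentioned in \cite[Section 1.3]{CJM} and in \cite{AB}; we have not seen its details.

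\subsection{Results}
We reprove the piecewise polynomiality (Theorem \ref{thm:poly}) and the wall-crossing formula (Theorem \ref{thm:wall}) of \cite{HL2}, for all genera, all $\lambda$ and all walls. The formula of \cite{CJM} is the case $\lambda=(1,\dots,1)$. The recursion in the last section of \cite{HL2} is a separate result, which we do not discuss.

We record the order of the vertices of a cover as a word, so that counting covers amounts to evaluating a linear functional on an explicit combination $T$ of words. Each chamber determines a factorisation $T=T^-T^0T^+$. Inside that chamber the functional does not see the outer factors, while its value on $T^0$ is given by one polynomial \emph{in all chambers at once}. Crossing a wall then comes down to the identity
\[
(1+A)(1+C-AB)(1+B)=1+A+B+C=(1+B)(1+C-BA)(1+A),
\]
which holds when $AB$ and $BA$ are the only non-zero products of $A,B,C$. Once the invariants are defined, the only outside theorem we use is Hilbert's Nullstellensatz.

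The ingredients have precedents in other areas. Factorising a group element by the sign of a linear form is the construction of scattering diagrams due to Kontsevich and Soibelman \cite{KS}; see also \cite{GHKK}. Lie elements which are indexed by the chambers of the resonance arrangement, and which jump by commutators, go back to the generalised retarded functions of quantum field theory \cite{Ru,EGS}; see \cite{AM,LNO} for modern accounts. Our $T$ is modelled on Bogoliubov's relative $S$-matrix from the same subject. Writing counts of tropical covers as products of propagators is familiar from \cite{BBBM}, and deducing polynomiality from one difference equation per cut is the idea of Dahmen and Micchelli \cite{DM}; see also \cite{DPV}. What we add is the observation that together these ideas give the cubic formula directly.

\subsection{Structure of this paper}
Section \ref{sec:prelim} fixes our conventions for tropical covers. The $\lambda$-invariants and the two theorems appear in Section \ref{sec:results}, and Section \ref{sec:proofs} contains the proofs.

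\section{Preliminaries}\label{sec:prelim}

This section describes the covers to be counted and their multiplicities. For $n\ge2$ we write $[n]=\{1,\dots,n\}$ and
\[
\cH=\Big\{x\in\R^n\ \Big|\ \sum x_i=0\Big\},\qquad \Lambda=\cH\cap(\Z\setminus\{0\})^n.
\]
For $J\subset[n]$ we distinguish the sum $x_J=\sum_{i\in J}x_i$ from the tuple $x|_J=(x_i)_{i\in J}$. The length and the sum of a tuple or partition $y$ are $\ell(y)$ and $|y|$.

\subsection{Tropical covers}
We use the combinatorial description of covers of the tropical line, with labelled ends, as in \cite{CJM,HL2}.

\begin{definition}
Let $x\in\Lambda$ and let $\lambda$ be an unordered partition. A \emph{cover of type $(x,\lambda)$} is a graph $\Gamma$ with $\ell(\lambda)$ totally ordered vertices, $n$ ends labelled by $[n]$, a genus $g(v)\in\Z_{\ge0}$ at each vertex and a weight $w_e\in\Z_{>0}$ on each edge, subject to the following conditions.
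\begin{enumerate}
\item Each bounded edge joins two distinct vertices and points from the earlier to the later one.
\item The end $i$ has weight $|x_i|$. It is incoming if $x_i>0$ and outgoing if $x_i<0$.
\item At each vertex, the incoming and the outgoing weights have the same positive sum (\emph{balancing}).
\item The \emph{types} $\lambda_v=\val(v)+2g(v)-2$ of the vertices are the parts of $\lambda$.
\end{enumerate}
The graph may be disconnected, and a component may be a \emph{line}, that is, an edge without vertices which serves both as an incoming and as an outgoing end. Isomorphisms preserve all of the data. Thus $\Aut(\Gamma)$ consists of the permutations of parallel bounded edges of equal weight.
\end{definition}

The genus $g$ of a cover is defined by $|\lambda|=2g-2+n$. For connected $\Gamma$, summing the types gives $g=b_1(\Gamma)+\sum_v g(v)$, where $b_1$ is the first Betti number.

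\subsection{Multiplicities}
Put $\cS(t)=2\sinh(t/2)/t$. In \cite{HL1,HL2}, a vertex with incoming weights $y^+$ and outgoing weights $y^-$ has the monotone multiplicity
\[
m_v^{\le}=(\lambda_v-1)!\sum_{a+b=g(v)}\big\langle\tau_{2a-2}(\omega)\big\rangle_a\cdot
\Big(|\Aut y^+||\Aut y^-|\,\big\langle y^+,\tau_{2b-2+\val(v)}(\omega),y^-\big\rangle_b\Big).
\]
The brackets are connected Gromov--Witten invariants of $\mathbb{P}^1$. By the one-point formula of \cite{OP}, the two factors in each summand equal $[t^{2a}]\,1/\cS(t)$ and $[t^{2b}]\prod_{e\ni v}\cS(w_et)/\cS(t)$. The reader may therefore take
\[
m_v^{\le}=(\lambda_v-1)!\,[t^{2g(v)}]\frac{\prod_{e\ni v}\cS(w_et)}{\cS(t)^2},
\qquad
m_v^{<}=(-1)^{1+\val(v)}m_v^{\le}
\]
as the definition of the monotone and the strictly monotone multiplicity. We fix either one, call it $m_v$, and set
\[
\mult(\Gamma)=\prod_{v}m_v\prod_{e\text{ bounded}}w_e\prod_{e\text{ a line}}\frac1{w_e}.
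\]

\begin{remark}\label{rem:even}
The series $\cS$ is even. Hence $m_v$ is a symmetric polynomial in the weights at $v$ which depends only on $g(v)$ and $\val(v)$, is even in each variable, and has degree at most $2g(v)$. Nothing else about $m_v$ will be used.
\end{remark}

\section{Piecewise polynomiality and wall-crossings}\label{sec:results}

We first recall the invariants of \cite{HL2}, treating the monotone and strictly monotone cases together.

\begin{definition}
Let $x\in\Lambda$ and $|\lambda|=2g-2+n$. The \emph{$\lambda$-invariants} are
\[
h^{\bullet}_{g;x,\lambda}=\frac1{\ell(\lambda)!}\sum_{\Gamma}\frac{\mult(\Gamma)}{|\Aut(\Gamma)|},
\qquad
h^{\circ}_{g;x,\lambda}=\frac1{\ell(\lambda)!}\sum_{\Gamma\text{ connected}}\frac{\mult(\Gamma)}{|\Aut(\Gamma)|},
\]
where $\Gamma$ runs over isomorphism classes of covers of type $(x,\lambda)$.
\end{definition}

By \cite{HL1}, summing over $\lambda$ gives the (strictly) monotone double Hurwitz numbers, here with the preimages of $0$ and $\infty$ labelled. We do not need this fact in the proofs.

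\subsection{Results}
The \emph{resonance arrangement} in $\cH$ is formed by the \emph{walls} $W_J=\{x_J=0\}$ with $\emptyset\ne J\subsetneq[n]$. Its \emph{chambers} are the open cones into which the walls divide $\cH$. From now on we fix $g\ge0$, $n\ge2$ and a partition $\lambda$ of $2g-2+n>0$, and we write $k=\ell(\lambda)$.

\begin{theorem}[\cite{HL2}]\label{thm:poly}
For every chamber $\fc$ there is a polynomial $P_{\fc}$ on $\cH$ with $h^\circ_{g;x,\lambda}=P_{\fc}(x)$ for all $x\in\fc\cap\Lambda$. Its degree is at most $2g-1+k\le4g-3+n$.
\end{theorem}

\begin{definition}
Suppose that $W_I$ is the only wall separating two chambers $\fc_1$ and $\fc_2$, and that $x_I>0$ on $\fc_2$. The \emph{wall-crossing function} is $WC_I^\lambda=P_{\fc_2}-P_{\fc_1}$.
\end{definition}

\begin{theorem}[\cite{HL2}]\label{thm:wall}
For all $x\in\fc_2\cap\Lambda$,
\[
WC_I^\lambda(x)=\sum_{|y|=|z|=x_I}\ \sum_{\lambda^1\cup\lambda^2\cup\lambda^3=\lambda}
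(-1)^{\ell(\lambda^2)}\frac{\prod y_i}{\ell(y)!}\frac{\prod z_j}{\ell(z)!}\,
h^\circ_{g_1;(x|_I,-y),\lambda^1}\,h^\bullet_{g_2;(y,-z),\lambda^2}\,h^\circ_{g_3;(z,x|_{I^c}),\lambda^3}.
\]
Here $y,z$ are ordered tuples of positive integers, the $\lambda^j$ are unordered partitions with $\lambda^1,\lambda^3$ non-empty, and $g_j$ is determined by $|\lambda^j|$ and the number of ends.
\end{theorem}

\begin{remark}
We have spelled out three conventions which are implicit in \cite{HL2}. The point $x$ lies in $\fc_2$, so that $(x|_I,-y)$ has sum zero. A line of weight $w$ counts $1/w$, the Hurwitz number of $t\mapsto t^w$. Finally, the outer factors have at least one vertex. This is automatic unless $I$ or $I^c$ is a singleton, and in that case it is necessary: for $g=0$ and $n=3$ the invariant is constantly $1$, whereas admitting a line as an outer factor would make the right-hand side $1$ rather than $0$.
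\end{remark}

\section{Proofs of polynomiality and of the wall-crossing formula}\label{sec:proofs}

In Subsection \ref{sec:setup} we translate the count into an algebra of words. Theorem \ref{thm:poly} is proved in Subsection \ref{sec:poly} and Theorem \ref{thm:wall} in Subsection \ref{sec:wall}.

\subsection{Formal set-up}\label{sec:setup}
Index the parts of $\lambda$ as $(\lambda_v)_{v\in V}$ by a set $V$ of $k$ \emph{letters}. A \emph{word} is a possibly empty sequence of distinct letters, and it is \emph{complete} if it has length $k$. Let $\cA$ be the $\Q$-algebra with the words as a basis, in which the product of two words is their concatenation if they share no letter and is zero otherwise.

Fix a map $\phi\colon[n]\to V$, which will prescribe where the ends are attached. A word $\alpha$ \emph{carries} the set $J$ of those $i$ for which $\phi(i)$ occurs in $\alpha$, and we write $\xi(\alpha)=\xi_J$ for $\xi\in\cH$. This number is additive under concatenation. For $Z\in\cA$, let $Z_J$ be the part of $Z$ made up of the words carrying exactly $J$. Note that $Z\mapsto Z_\emptyset$ is an algebra homomorphism.

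\begin{definition}
Let $x\in\Lambda$. For a complete word $\sigma$, let $\ev{\sigma}$ be the sum of $\mult(\Gamma)/|\Aut(\Gamma)|$ over the connected covers of type $(x,\lambda)$ with vertex set $V$ ordered by $\sigma$, in which $v$ has type $\lambda_v$ and the end $i$ is attached to $\phi(i)$. Set $\ev{\alpha}=0$ for all other words and extend linearly to $\cA$. Further, put
\[
U=\exp\Big(\sum_{v\in V}v\Big)=\sum_{\alpha}\frac{\alpha}{\ell(\alpha)!},\qquad
S=U_\emptyset=\exp\Big(\sum_{v\notin\phi([n])}v\Big),\qquad T=US^{-1}.
\]
\end{definition}

We have $T_J=U_JS^{-1}$, and in particular $T_\emptyset=1$. The dependence on $\phi$ is suppressed throughout.

\begin{lemma}\label{lem:vanish}
Let $Z\in\cA$ and let $\alpha$ be a word. Then $\ev{\alpha Z}=0$ if $x(\alpha)<0$, and $\ev{Z\alpha}=0$ if $x(\alpha)>0$. Moreover, $\ev{ZS^{-1}}=\ev{Z}$.
\end{lemma}

\begin{proof}
Take a cover counted by $\ev{\alpha\beta}$. Adding up the balancing conditions at the vertices of $\alpha$ gives
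\begin{equation}\label{eq:cut}
x(\alpha)=-x(\beta)=\sum_{e\text{ from }\alpha\text{ to }\beta}w_e\ \ge0,
\end{equation}
which proves the first two claims. The last vertex of a cover has an outgoing edge, and this must be an end. So a word whose last letter is outside $\phi([n])$ evaluates to zero, which proves the third.
\end{proof}

The vertices of a cover can be labelled by $V$, respecting types, in $|\Aut\lambda|$ ways. Since $\ev{U}=\ev{T}$, we get
\begin{equation}\label{eq:h}
h^\circ_{g;x,\lambda}=\frac1{|\Aut\lambda|}\sum_\phi\ev{T}.
\end{equation}

We will also need some quotients of $\cA$. For a splitting $V=X\sqcup Y$ into non-empty sets, let $\cA_{X|Y}$ be obtained by letting the letters of $X$ commute with those of $Y$. This identifies two words precisely when they have the same subword in $X$ and the same subword in $Y$.

\begin{lemma}\label{lem:factor}
Let $\xi\in\cH$, and let $Z$ be an element of $\cA$ or of $\cA_{X|Y}$ with $Z_\emptyset=1$. There is a unique factorisation
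\[
Z=Z^-Z^0Z^+
\]
in which $Z^--1$, $Z^0-1$ and $Z^+-1$ are combinations of non-empty words $\alpha$ with $\xi(\alpha)<0$, $\xi(\alpha)=0$ and $\xi(\alpha)>0$, respectively. The factors involve only letters occurring in $Z$, and $(Z^0)_\emptyset=1$.
\end{lemma}

\begin{proof}
In length $r\ge1$, the equation expresses the sum of the length $r$ parts of the three factors through $Z$ and their parts of smaller length. This sum splits in exactly one way according to the sign of $\xi$, so induction on $r$ determines the factors and introduces no new letters. For the last claim, apply $Z\mapsto Z_\emptyset$ and use $(Z^\pm)_\emptyset=1$.
\end{proof}

Each of the three kinds of factor is closed under multiplication. All points of a chamber $\fc$ give the same factorisation of $T$, and we denote its middle factor by $T^0_{\fc}$.

\begin{example}
Let $g=1$, $x=(d,-d)$, $\lambda=(1,1)$ and $V=\{a,b\}$, with $\phi(1)=a$ and $\phi(2)=b$. The vertices must be joined by two edges. Put $p(d)=(d^3-d)/12$. Then $(\ev{ab},\ev{ba})$ equals $(p(d),0)$ for $d>0$ and $(0,-p(d))$ for $d<0$. The factorisation for the chamber $d>0$ is
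\[
T=1+a+b+\tfrac12(ab+ba)=(1+b)\big(1+\tfrac12(ab-ba)\big)(1+a).
\]
While $\ev{T}=\frac12p(|d|)$ is only piecewise polynomial, the middle factor evaluates to $\frac12p(d)$ for both signs of $d$.
\end{example}

\subsection{Polynomials and walls}\label{sec:poly}
The next two lemmata show that the example is typical. We say that $Z\in\cA$ \emph{satisfies the shuffle relations} if its part of length $k$ vanishes in every quotient $\cA_{X|Y}$. (This is Ree's criterion \cite{Ree} for that part to be a Lie element, but we only use the definition.)

\begin{lemma}\label{lem:shuffle}
For every chamber $\fc$, the element $T^0_{\fc}$ satisfies the shuffle relations.
\end{lemma}

\begin{proof}
Take $\xi\in\fc$ and a splitting $V=X\sqcup Y$, named so that $\phi(1)\in Y$. Define $T'$ and $T''$ like $T$, but using only the letters of $X$ and of $Y$, respectively. In $\cA_{X|Y}$ we have $T=T'T''$, and the factors of $T'$ commute with those of $T''$. By uniqueness in Lemma \ref{lem:factor}, the image of $T^0_{\fc}$ is $(T')^0(T'')^0$. A non-empty word in $(T')^0$ would carry a set $J\ne\emptyset$ with $1\notin J$ and $\xi_J=0$, which is impossible because $\xi$ lies on no wall. Hence $(T')^0=1$. So the image of $T^0_{\fc}$ involves no letter of $X$, and has no part of length $k$.
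\end{proof}

\begin{lemma}\label{lem:poly}
If $Z$ satisfies the shuffle relations, then $x\mapsto\ev{Z}$ is given by a single polynomial on all of $\Lambda$.
\end{lemma}

\begin{proof}
Sorting covers by their underlying graphs, we have for each complete word $\sigma$
\begin{equation}\label{eq:graphs}
\ev{\sigma}=\sum_G\frac1{|\Aut(G)|}\sum_w R_G(x,w),\qquad R_G=\prod_{v\in V}m_v\prod_{e\in E(G)}w_e.
\end{equation}
Here $G$ runs over the finitely many connected loopless multigraphs on $V$, with ends attached by $\phi$, for which all $g(v)=(\lambda_v+2-\val(v))/2$ are non-negative integers. The set $E(G)$ consists of the bounded edges, and $\Aut(G)$ permutes parallel ones. The inner sum is over the $w\in\Z_{>0}^{E(G)}$ which are balanced when the edges are directed by $\sigma$. Only the range of $w$ depends on $\sigma$. Indeed, by Remark \ref{rem:even}, $R_G$ is a fixed polynomial in $x$ and $w$, odd in every $w_e$. By linearity we may therefore fix $G$ and replace $R_G$ by a monomial $\prod_e w_e^{d_e}$ with all $d_e$ odd.

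Introduce variables $t_v$ for $v\in V$ and set
\[
f_d(t)=\sum_{w\ge1}w^dt^w,\qquad F_\sigma=\prod_{e\colon u\to v}f_{d_e}(t_u/t_v),\qquad F=\sum_\sigma c_\sigma F_\sigma,
\]
where the edges are directed by $\sigma$ and $c_\sigma$ is the coefficient of $\sigma$ in $Z$. Each $F_\sigma$ is a power series in the ratios $t_u/t_v$ of consecutive letters of $\sigma$. We add them as formal sums of Laurent monomials, which form a module over the Laurent polynomials. By the balancing condition, the coefficient of $\prod_v t_v^{x(v)}$ in $F_\sigma$ is $\sum_w\prod_ew_e^{d_e}$. It thus suffices to show that the coefficient of $\prod_v t_v^{p_v}$ in $F$ is a polynomial function on the lattice $\{p\in\Z^V\mid\sum p_v=0\}$. This is trivial for $k=1$, so let $k\ge2$.

For odd $d$ we have $f_d(t)-f_d(t^{-1})=\sum_{w\in\Z}w^dt^w$. Multiplication by $1-t$ takes differences of coefficients, so
\[
(1-t)^{d+1}f_d(t)=(1-t)^{d+1}f_d(t^{-1}).
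\]
The exponents are bounded below on the left and above on the right, so both sides are the same Laurent polynomial. For a splitting $V=X\sqcup Y$ put
\[
D_{X|Y}=\prod_{e\text{ joining }u\in X\text{ and }v\in Y}(t_u-t_v)^{d_e+1}.
\]
In $D_{X|Y}F_\sigma$, the edges between $X$ and $Y$ then contribute a Laurent polynomial which is independent of their directions. Hence $D_{X|Y}F_\sigma$ depends only on the subwords of $\sigma$ in $X$ and in $Y$, and the shuffle relations give $D_{X|Y}F=0$.

At a common complex zero of all the $D_{X|Y}$, all coordinates $t_v$ agree: otherwise take for $X$ the set of letters whose coordinate equals a given one of them, and $D_{X|Y}$ does not vanish. Fix $o\in V$. By the Nullstellensatz, there is an $N$ such that every $(t_v-t_o)^N$ lies in the ideal generated by the $D_{X|Y}$. Thus $(1-t_v/t_o)^NF=0$ for all $v\ne o$. In the lattice coordinates $(p_v)_{v\ne o}$, this says that the coefficient function of $F$ has vanishing $N$-th difference in each variable. So it is a polynomial.
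\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Lemmata \ref{lem:shuffle} and \ref{lem:poly}, there is a polynomial $P_{\fc}$ with
\begin{equation}\label{eq:P}
P_{\fc}(x)=\frac1{|\Aut\lambda|}\sum_\phi\ev{T^0_{\fc}}\qquad\text{for all }x\in\Lambda.
\end{equation}
For $x\in\fc\cap\Lambda$, factorise $T$ at $\xi=x$. Lemma \ref{lem:vanish} gives $\ev{T}=\ev{T^-T^0_{\fc}T^+}=\ev{T^0_{\fc}}$, so $P_{\fc}(x)=h^\circ_{g;x,\lambda}$ by \eqref{eq:h}.

For the degree, consider \eqref{eq:graphs}. All weights are at most $\|x\|=\sum|x_i|$ by \eqref{eq:cut}, and the weights outside a spanning tree determine the others. So there are at most $\|x\|^{b_1(G)}$ choices of $w$. Moreover, $R_G$ has degree at most $|E(G)|+2\sum g(v)$, and $|E(G)|=k-1+b_1(G)$. Hence $P_{\fc}(x)=O(\|x\|^{2g-1+k})$ on $\fc\cap\Lambda$. Restricting to the multiples of a point of $\fc\cap\Lambda$ at which the leading form of $P_{\fc}$ is non-zero gives the bound. Finally, $k\le|\lambda|=2g-2+n$.
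\end{proof}

\subsection{Wall-crossing}\label{sec:wall}
As \eqref{eq:P} is valid on both sides of a wall, it remains to compare two middle factors and to interpret their difference.

\begin{proof}[Proof of Theorem \ref{thm:wall}]
Let $\xi$ be the point at which a segment from $\fc_1$ to $\fc_2$ meets $W_I$. Then
\begin{equation}\label{eq:signs}
\text{for }J\notin\{\emptyset,I,I^c,[n]\},\quad \xi_J\text{ is non-zero and has the sign of }x_J\text{ on }\fc_1\text{ and on }\fc_2.
\end{equation}

\emph{Step 1: the jump is a commutator.} Factorise $T=T^-T^0T^+$ at $\xi$. By \eqref{eq:signs} and Lemma \ref{lem:factor}, we have $T^0=1+A+B+C$, where the words of $A$, $B$ and $C$ carry $I$, $I^c$ and $[n]$, respectively. Two words carrying a common end share a letter, so all products of two of $A,B,C$ other than $AB$ and $BA$ vanish. Therefore
\begin{align*}
T&=T^-(1+A)\cdot(1+C-AB)\cdot(1+B)T^+\\
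 &=T^-(1+B)\cdot(1+C-BA)\cdot(1+A)T^+.
\end{align*}
Since $x_I<0$ on $\fc_1$ and $x_I>0$ on $\fc_2$, it follows from \eqref{eq:signs} that these are the factorisations for $\fc_1$ and for $\fc_2$. Thus
\[
T^0_{\fc_2}-T^0_{\fc_1}=AB-BA.
\]

\emph{Step 2: evaluating the commutator.} Let $x\in\fc_2\cap\Lambda$. Then $\ev{BA}=0$ by Lemma \ref{lem:vanish}. If a term $\alpha^-\alpha^0\alpha^+$ of $T^-T^0T^+$ carries $I$ or $I^c$, then $\xi(\alpha^-)+\xi(\alpha^+)=0$, so $\alpha^-$ and $\alpha^+$ are both empty or both non-empty. The terms of the first kind make up $A$ and $B$. Those of the second kind make up $T_I-A$ and $T_{I^c}-B$, and satisfy $x(\alpha^-)<0<x(\alpha^+)$ by \eqref{eq:signs}. By Lemma \ref{lem:vanish}, the element $T_IT_{I^c}-AB=(T_I-A)T_{I^c}+A(T_{I^c}-B)$ evaluates to zero, and
\[
\ev{AB-BA}=\ev{T_IT_{I^c}}=\ev{U_IS^{-1}U_{I^c}S^{-1}}=\ev{U_I\,S^{-1}\,U_{I^c}}.
\]
Now expand the three exponentials, sum over $\phi$ as in \eqref{eq:P}, and forget the labels of the vertices. The result is
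\begin{equation}\label{eq:blocks}
WC_I^\lambda(x)=\sum_{k_1+k_2+k_3=k}\frac{(-1)^{k_2}}{k_1!\,k_2!\,k_3!}\sum_\Gamma\frac{\mult(\Gamma)}{|\Aut(\Gamma)|},
\end{equation}
where $\Gamma$ runs over the connected covers of type $(x,\lambda)$ whose ends in $I$ are attached among the first $k_1$ vertices and whose ends in $I^c$ are attached among the last $k_3$. In particular, $k_1,k_3\ge1$.

\emph{Step 3: cutting into three pieces.} Given such a $\Gamma$, cut the bounded edges which leave the first $k_1$ vertices. Further along, cut the bounded edges which enter the last $k_3$ vertices. Number the edges in each of the two cuts, and let $y$ and $z$ be the resulting tuples of weights. By \eqref{eq:cut}, $|y|=|z|=x_I$. We obtain covers $\Gamma_1,\Gamma_2,\Gamma_3$ of types
\[
((x|_I,-y),\lambda^1),\qquad((y,-z),\lambda^2),\qquad((z,x|_{I^c}),\lambda^3),
\]
with $\ell(\lambda^j)=k_j$. An edge which is cut twice leaves a line in $\Gamma_2$.

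The cover $\Gamma_1$ is connected. Indeed, since $\Gamma$ is connected, each component of $\Gamma_1$ contains a cut edge. By balancing, the set $J\subset I$ of its original ends has $x_J>0$. If there were several components, these sets would be non-empty proper subsets partitioning $I$, and \eqref{eq:signs} would give $\xi_I=\sum\xi_J>0$, a contradiction. The same argument with opposite signs applies to $\Gamma_3$. Conversely, any triple of the above types with $\Gamma_1,\Gamma_3$ connected and $\lambda^1,\lambda^3$ non-empty glues to a cover occurring in \eqref{eq:blocks}. The result is connected because each component of $\Gamma_2$ has both an incoming and an outgoing end.

The group $\Aut(\Gamma)$ acts on the $\ell(y)!\,\ell(z)!$ numberings. The orbits are the isomorphism classes of triples which glue to $\Gamma$, and the stabilisers are the groups $\prod_j\Aut(\Gamma_j)$. Also $\mult(\Gamma)=\prod y_i\prod z_j\prod_r\mult(\Gamma_r)$, as an edge of weight $w$ which is cut twice contributes $w\cdot w\cdot w^{-1}$. Hence
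\[
\frac{\mult(\Gamma)}{|\Aut(\Gamma)|}=\sum_{(\Gamma_1,\Gamma_2,\Gamma_3)}\frac{\prod y_i}{\ell(y)!}\frac{\prod z_j}{\ell(z)!}\prod_{r=1}^3\frac{\mult(\Gamma_r)}{|\Aut(\Gamma_r)|},
\]
summed over those triples. Substitute this into \eqref{eq:blocks}. The factors $1/k_r!$ are the normalisations of the three $\lambda$-invariants, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} D.~Accadia, M.~Karev and D.~Lewa\'nski, \emph{Completed cycles leaky Hurwitz numbers}, arXiv:2502.00860.

\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane arrangements}, American Mathematical Society, 2017.

\bibitem{AB} F.~Ardila and E.~Brugall\'e, \emph{The double Gromov--Witten invariants of Hirzebruch surfaces are piecewise polynomial}, arXiv:1412.4563.

\bibitem{BBBM} J.~B\"ohm, K.~Bringmann, A.~Buchholz and H.~Markwig, \emph{Tropical mirror symmetry for elliptic curves}, J. Reine Angew. Math. 732 (2017).

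\bibitem{CJM} R.~Cavalieri, P.~Johnson and H.~Markwig, \emph{Wall crossings for double Hurwitz numbers}, Adv. Math. 228 (2011). Section numbers refer to the preprint \emph{Chamber structure of double Hurwitz numbers}, arXiv:1003.1805.

\bibitem{CH} L.~L.~Cobigo and M.~A.~Hahn, \emph{Tropical spin Hurwitz numbers}, arXiv:2610.36390.

\bibitem{DM} W.~Dahmen and C.~A.~Micchelli, \emph{The number of solutions to linear Diophantine equations and multivariate splines}, Trans. Amer. Math. Soc. 308 (1988).

\bibitem{DPV} C.~De Concini, C.~Procesi and M.~Vergne, \emph{Vector partition function and generalized Dahmen--Micchelli spaces}, arXiv:0805.2907.

\bibitem{EGS} H.~Epstein, V.~Glaser and R.~Stora, \emph{General properties of the $n$-point functions in local quantum field theory}, in: Structural analysis of collision amplitudes (Les Houches, 1975), North-Holland, 1976.

\bibitem{GGN1} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak, \emph{Monotone Hurwitz numbers and the HCIZ integral}, Ann. Math. Blaise Pascal 21 (2014).

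\bibitem{GGN2} I.~P.~Goulden, M.~Guay-Paquet and J.~Novak, \emph{Toda equations and piecewise polynomiality for mixed double Hurwitz numbers}, SIGMA 12 (2016).

\bibitem{GJV} I.~P.~Goulden, D.~M.~Jackson and R.~Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).

\bibitem{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018), arXiv:1411.1394.

\bibitem{HK} M.~A.~Hahn and R.~Kramer, \emph{Failing to keep the balance: explicit formulae and topological recursion for leaky Hurwitz numbers}, arXiv:2603.06094.

\bibitem{HKL} M.~A.~Hahn, R.~Kramer and D.~Lewa\'nski, \emph{Wall-crossing formulae and strong piecewise polynomiality for mixed Grothendieck dessins d'enfant, monotone, and double simple Hurwitz numbers}, Adv. Math. 336 (2018), arXiv:1710.01047.

\bibitem{HL1} M.~A.~Hahn and D.~Lewa\'nski, \emph{Tropical Jucys covers}, Math. Z. 301 (2022).

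\bibitem{HL2} M.~A.~Hahn and D.~Lewa\'nski, \emph{Wall-crossing and recursion formulae for tropical Jucys covers}, arXiv:1905.02247.

\bibitem{HOW} M.~A.~Hahn, B.~O'Callaghan and J.~Wahl, \emph{Tropicalising hypergeometric $\tau$-functions}, arXiv:2511.00463.

\bibitem{J} P.~Johnson, \emph{Double Hurwitz numbers via the infinite wedge}, Trans. Amer. Math. Soc. 367 (2015), 6415--6440.

\bibitem{KS} M.~Kontsevich and Y.~Soibelman, \emph{Wall-crossing structures in Donaldson--Thomas invariants, integrable systems and mirror symmetry}, in: Homological mirror symmetry and tropical geometry, Springer, 2014.

\bibitem{LNO} Z.~Liu, W.~Norledge and A.~Ocneanu, \emph{The adjoint braid arrangement as a combinatorial Lie algebra via the Steinmann relations}, arXiv:1901.03243.

\bibitem{OP} A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory, Hurwitz theory, and completed cycles}, Ann. of Math. 163 (2006).

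\bibitem{Ree} R.~Ree, \emph{Lie elements and an algebra associated with shuffles}, Ann. of Math. 68 (1958).

\bibitem{Ru} D.~Ruelle, \emph{Connection between Wightman functions and Green functions in $p$-space}, Nuovo Cimento 19 (1961), 356--376.

\bibitem{SSV} S.~Shadrin, M.~Shapiro and A.~Vainshtein, \emph{Chamber behavior of double Hurwitz numbers in genus $0$}, Adv. Math. 217 (2008).

\bibitem{SSZ} S.~Shadrin, L.~Spitz and D.~Zvonkine, \emph{On double Hurwitz numbers with completed cycles}, arXiv:1103.3120.

\end{thebibliography}

\end{document}
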